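\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{An exponential bound in the rank for the Zilber--Pink conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $X$ a subvariety of an abelian variety $A/\Qb$ and $\Gamma<A(\C)$ a subgroup of rank $r$, we show that the unlikely intersections of $X$ with the $\Gamma$-translates of all abelian subvarieties are accounted for by at most $c^{1+r}$ optimal subvarieties. The constant $c$ depends only on $A$ and $\deg X$, and there is no condition on $r$ or on the dimension or position of $X$. As a corollary, one Mordell--Lang bound holds for all morphisms from a given variety to abelian varieties.
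\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an abelian variety of dimension $g$ over $\Qb\subset\C$, embedded in projective space by a symmetric very ample line bundle, with N\'eron--Tate height $\hat h$. Subvarieties are closed and irreducible, and are complex unless we say otherwise. A \emph{coset} is a translate of an abelian subvariety. The \emph{direction} of a subvariety $X$ is the smallest abelian subvariety having a translate which contains $X$. A \emph{hypersurface section} of $X$ of degree $k$ is its intersection with a hypersurface of degree $k$ not containing it. We write $A^{[k]}$ for the union of the abelian subvarieties of codimension at least $k$.

The \emph{rank} of a nonempty set $\Lambda\subset A(\C)$ is the dimension of its span in $A(\C)\otimes\Q$. The $\Lambda$-\emph{defect} of a subvariety $Z$ is
\[
\delta_\Lambda(Z):=\min\{\dim H: Z\subset\lambda+H\text{ for some }\lambda\in\Lambda\}-\dim Z,
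\]
where $H$ runs over abelian subvarieties. As in \cite{HP}, we call $Z\subset X$ $\Lambda$-\emph{optimal} if $\delta_\Lambda(Y)>\delta_\Lambda(Z)$ whenever $Z\subsetneq Y\subset X$. Every subvariety of $X$ lies in an optimal one of no larger defect. Our main result counts the optimal subvarieties.

\begin{theorem}\label{thm:main}
For every $D$ there is an integer $c=c(A,D)$ such that the following hold for every subvariety $X\subset A$ of degree at most $D$.
\begin{enumerate}
\item If $X$ has direction $A$ and $\Gamma<A(\C)$ has rank $r$, then
\[
X\cap(\Gamma+A^{[\dim X+1]})
\]
is covered by $c^{1+r}$ hypersurface sections of degree $c$. If $X$ is defined over $\Qb$ and $\Gamma<A(\Qb)$, this remains true with $\Gamma+\{\zeta\in A(\Qb):\hat h(\zeta)\le1/c\}$ in place of $\Gamma$.
\item If $\Lambda\subset A(\C)$ has rank $r$, then
\[
\#\{\Lambda\text{-optimal subvarieties of }X\}\le c^{1+r},
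\]
and each of them has degree at most $c$.
\item Let $K\subset\C$ be any field over which $A$, its endomorphisms and $X$ are defined, and let $\Lambda$ be the divisible hull of $A(K)$, which may have infinite rank. Then each $\Lambda$-optimal subvariety of $X$ is defined over an extension of $K$ of degree at most $c$.
\end{enumerate}
\end{theorem}

We give two applications. The first is a Mordell--Lang bound in which neither the target nor the degree of the image appears.

\begin{corollary}\label{cor:ML}
Let $V$ be a smooth projective variety over $\Qb$. There is a constant $c(V)$ such that, for every complex abelian variety $G$, every morphism $f:V_\C\to G$ and every $\Gamma<G(\C)$ of rank $r$, the set $f(V)\cap\Gamma$ is covered by at most $c(V)^{1+r}$ cosets contained in $f(V)$.
\end{corollary}

The second uses the exponential shape of the bound in an essential way.

\begin{corollary}\label{cor:PFR}
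There is a constant $c'=c'(A,D)$ such that, if $\Lambda\subset A(\C)$ is finite and $\#(\Lambda+\Lambda)\le M\cdot\#\Lambda$, then a subvariety of degree at most $D$ has at most $(2M)^{c'}$ $\Lambda$-optimal subvarieties.
\end{corollary}

The $\Gamma$-optimal subvarieties of defect zero are the maximal cosets in $X$ which meet $\Gamma$. For these, part (2) is the quantitative Mordell--Lang theorem of R\'emond \cite{Rem00}. The dependence on $A$ was removed in that case by Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuh} for curves, and by Gao--Ge--K\"uhne \cite{GGK} in general. For curves the constant has been made explicit by Yu--Yuan--Zhou (see \cite{Yuan}). Dogra and Pandit \cite{DP} gave an explicit $p$-adic bound for curves in rank less than the genus, and suggested the Zilber--Pink conjecture as the next target. Part (3) extends the bounded degree statement by which they pass from Mordell to Mordell--Lang.

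In positive defect the abelian subvariety $H$ runs over an infinite set, and already the finiteness in part (2) is the conjecture of Zilber \cite{Zil} and Pink \cite{Pink}. It was known for curves and under non-degeneracy hypotheses (see \cite{Rem09,HP}, and \cite{BCGT} for families), and $p$-adic methods have been brought to bear on it in \cite{DP26,DS}. It was proved for all abelian varieties over $\Qb$ in a recent preprint of OpenAI \cite{OAI}, which also obtains non-density for translates by a group of finite rank, but gives no count. Passing to fibre powers, as in \cite{Zil,Sto}, makes such a finiteness theorem uniform for each fixed $r$. That argument works in a power of $A$ whose dimension grows with $r$, so it says nothing about the growth of the bound. An effective proof of Zilber--Pink for mixed Shimura varieties has been announced by Alp\"oge and a collaborator, as reported in \cite{semi}. We have not seen that proof and do not use it.

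Our Diophantine input is the auxiliary sequence theorem of \cite{OAI}, which we quote as Theorem \ref{thm:OAI}. The result falls short of what one expects in two respects: $c$ is not explicit, and we have not been able to make it depend on $g$ and $D$ alone.

As in the work of Mumford, Vojta and R\'emond, the factor $c^r$ comes from covering a ball in $\Gamma\otimes\R$ by small balls. Two things obstruct this here. The points to be counted do not lie in $\Gamma$, and their images in different quotients of $A$ can have heights of unrelated sizes. Moreover, since $X$ varies, they can cluster around a different centre in each quotient. We therefore apply the covering argument to rescaled projections of the points, for countably many origins and splittings of $A$ at once. Ramsey's theorem then lets us choose one origin for which all remaining clustering is along stabilisers, where it does not affect the dimension count.

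\section{Proof of part (1): the Vojta step}

\subsection{Heights in an ultrapower}
The abelian varieties in this section are defined over $\Qb$ and polarised, and products carry the product polarisation. For such a $G$, the space $G(\Qb)\otimes\R$ has the Euclidean norm $|x|=\hat h(x)^{1/2}$. A \emph{real homomorphism} is an element of $\Hom(G,G')\otimes\R$. Real homomorphisms act by bounded operators on these spaces, and faithfully on complex Lie algebras. Kernel, image and rank refer to the Lie algebra action. The orthogonal projector onto the kernel or image of a real homomorphism is a real endomorphism, and it is also an orthogonal projector for $|\cdot|$. If $\ker u\subset\ker u'$ then $u'$ factors through $u$. (See \cite[\S2.1]{OAI}.) The projector onto an abelian subvariety has rational coefficients. We put $E=\End(A)$ and $\rho=\rk_\Z E$.

Fix a non-principal ultrafilter on $\mathbb N$, and let $\Omega$ and ${}^*\R$ be the ultrapowers of $\Qb$ and $\R$. Heights and norms extend termwise and take values in ${}^*\R$. For $s,t\ge0$ in ${}^*\R$ we write $s=O(t)$ if $s\le\lambda t$ for some real $\lambda>0$, and $s=o(t)$ if this holds for every real $\lambda>0$. We write $s\asymp t$ if $s=O(t)$ and $t=O(s)$, and call $t$ \emph{infinite} if $1=o(t)$. An ultraproduct of sets is called \emph{internal}. We will use \emph{saturation}: countably many internal conditions on countably many variables can be satisfied simultaneously if every finite collection of them can.

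Let $T$ be infinite. The elements of $\Omega$ of Weil height $o(T^2)$ form an algebraically closed field $\Omega_T$, and
\[
G(\Omega_T)=\{x\in G(\Omega):|x|=o(T)\}.
\]
For $x\in G(\Omega)$, let $C(x,T)$ be the identity component of the intersection of the kernels of all homomorphisms $u$ from $G$ to abelian varieties with $|ux|=o(T)$. Finitely many $u$ suffice to cut it out. Hence, for every homomorphism $u$ with rational coefficients,
\begin{equation}\label{eq:C}
|ux|=o(T)\iff u\text{ kills }C(x,T).
\end{equation}
The abelian subvariety $C(x,T)$ decreases as $T$ increases. The next lemma is the height decomposition of \cite[\S2.3]{OAI}.

\begin{lemma}\label{lem:scales}
Let $y\in A(\Omega)$. There are pairwise orthogonal abelian subvarieties $B_0,\dots,B_s$ with sum $A$, all nonzero except possibly $B_0$, with the following property. If $e_i$ is the projector onto $B_i$ and $T_i=\max(1,|e_iy|)$, then $T_0=O(1)$, and for $i\ge1$
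\[
T_{i-1}=o(T_i),\qquad C(y,T_i)=B_i+\dots+B_s .
\]
\end{lemma}
\begin{proof}
If $|y|=O(1)$, take $s=0$. Otherwise take the last subvariety to be $B=C(y,|y|)\neq0$, with projector $e$. Then $|(1-e)y|=o(|y|)$ and $|ey|\asymp|y|$. Apply induction on the dimension to an integer multiple of $(1-e)y$ in $B^\perp$. The formula for $C(y,T_i)$ follows from \eqref{eq:C}, because $C(y,T_i)\supset B$.
\end{proof}

We recall the main technical result of \cite{OAI}. Our $U_{n\ell}$ is the square root of the height scale used there.

\begin{theorem}[OpenAI, {\cite[\S2.2, auxiliary sequence theorem]{OAI}}]\label{thm:OAI}
Let $I\ne\emptyset$ be $\{1,\dots,t\}$ or $\{0,\dots,t\}$. For $\ell\in I$ let $A_\ell$ be an abelian variety, $W_\ell\subset A_\ell$ a nonzero abelian subvariety and $Y_\ell\subset A_\ell$ a subvariety, all over $\Qb$, and let $m_\ell\ge0$ be an integer. Let $y_{n\ell}\in Y_\ell(\Qb)$ and $U_{n\ell}\ge1$ be sequences such that, as $n\to\infty$:
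\begin{enumerate}
\item[(a)] $Y_\ell\cap(y_{n\ell}+W_\ell)$ has dimension at most $m_\ell$ at $y_{n\ell}$, the ratio $|y_{n\ell}|/U_{n\ell}$ is bounded, and $U_{n\ell}/U_{n,\ell+1}\to0$ for $\ell<t$;
\item[(b)] for $\ell\ge1$ we have $U_{n\ell}\to\infty$, and $\liminf|uy_{n\ell}|/U_{n\ell}>0$ for every homomorphism $u$ from $A_\ell$ to an abelian variety which is nonzero on $W_\ell$;
\item[(c)] if $0\in I$, then $W_0=A_0$, $U_{n0}=1$, and each proper torsion coset of $A_0$ contains $y_{n0}$ for only finitely many $n$.
\end{enumerate}
Let $V\subset\Lie\prod W_\ell$ be the image of an idempotent real endomorphism of $\prod A_\ell$, and let $P$ be the orthogonal projector with kernel $V$. If $|P((y_{n\ell}/U_{n\ell})_\ell)|\to0$, then the codimension of $V$ in $\Lie\prod W_\ell$ is at most $\sum m_\ell$.
\end{theorem}

We use it in the following form, which allows a coordinate to be small in some quotient provided it is generic there. The device of repeating the lower coordinates is taken from \cite[\S2.3]{OAI}.

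\begin{proposition}\label{prop:rank}
Let $z_\ell\in G_\ell(\Omega)$ and $U_\ell\in{}^*\R$, for $0\le\ell\le t$, satisfy $U_0=1$, $U_{\ell-1}=o(U_\ell)$ and $|z_\ell|=O(U_\ell)$. Suppose that $z_0$ lies in no proper torsion coset of $G_0$. Suppose also that, for $\ell\ge1$, the image of $z_\ell$ is a generic point of $G_\ell/C(z_\ell,U_\ell)$ over $\Qb(z_0,\dots,z_{\ell-1})$. If $\Psi$ is a real homomorphism on $\prod G_\ell$ with $|\Psi((z_\ell/U_\ell)_\ell)|=o(1)$, then
\[
\rk\Psi\le\trdeg\Qb(z_0,\dots,z_t).
\]
\end{proposition}
\begin{proof}
Put $W_0=G_0$ and $W_\ell=C(z_\ell,U_\ell)$, viewed inside the last factor of $A_\ell=G_0\times\dots\times G_\ell$. Let $Y_\ell$ be the subvariety over $\Qb$ with generic point $y_\ell=(z_0,\dots,z_\ell)$, and let $m_\ell$ be the dimension of the generic fibre of $Y_\ell$ over its image in $A_\ell/W_\ell$. By the genericity hypothesis,
\[
\sum_\ell(m_\ell+\dim G_\ell/W_\ell)=\trdeg\Qb(z_0,\dots,z_t).
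\]
Put $W=\prod W_\ell$ and $V=\ker(\Psi|_W)$. The codimension of $V$ in $\Lie W$ is at least $\rk\Psi-\sum\dim G_\ell/W_\ell$, so it is enough to bound this codimension by $\sum m_\ell$. We may assume $W\ne0$, and we discard the indices with $W_\ell=0$.

Let $p$ be the orthogonal projection of $(z_\ell/U_\ell)_\ell$ to $W$. Both $(z_\ell/U_\ell)_\ell$ and $(y_\ell/U_\ell)_\ell$ differ from $p$ by $o(1)$. Let $P$ be as in Theorem \ref{thm:OAI}. Since $P|_W$ and $\Psi|_W$ have the same kernel, $|P((y_\ell/U_\ell)_\ell)|=o(1)$. If $\ell\ge1$ and $u$ is nonzero on $W_\ell$, then \eqref{eq:C} gives a real $\lambda_u>0$ with $|uy_\ell|\ge\lambda_uU_\ell$.

Represent the $y_\ell$ and $U_\ell$ by sequences. The hypotheses of Theorem \ref{thm:OAI} now amount to countably many conditions on the index $n$, each of which holds on a set in the ultrafilter. Enumerate them, and choose $n_1<n_2<\cdots$ so that $n_k$ satisfies the first $k$. Theorem \ref{thm:OAI} applies to a tail of this subsequence and gives the required bound.
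\end{proof}

\subsection{The covering argument}
Suppose that the assertion of part (1) over $\Qb$, with small points included, fails for every $c=n$. We obtain subvarieties $X_n$ with direction $A$ and degree at most $D$, groups $\Gamma_n$ of rank $r_n$, and sets $\Sigma_n\subset X_n(\Qb)$ which cannot be covered by $n^{1+r_n}$ hypersurface sections of degree $n$. For each $x\in\Sigma_n$ we fix an abelian subvariety $H(x)$ of codimension greater than $\dim X_n$, and an expression
\[
x=\gamma(x)+\eta(x)+\zeta(x),\qquad\gamma(x)\in\Gamma_n,\quad\eta(x)\in H(x),\quad\hat h(\zeta(x))\le1/n .
\]
The Chow points of the $X_n$ define a subvariety $X$ of $A_\Omega$, say of dimension $d$. It has direction $A$, since all abelian subvarieties of $A_\Omega$ come from $\Qb$. Let $\Sigma\subset X(\Omega)$ be the ultraproduct of the $\Sigma_n$. Choose an algebraically closed field $F\subset\Omega$ of finite transcendence degree over which $X$ is defined.

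A \emph{frame} consists of a point $b\in A(F)$ and pairwise orthogonal abelian subvarieties $B_0,\dots,B_s$ with sum $A$, where $s\le g$. There are countably many frames. Given one, with projectors $e_i$, and given $x\in\Sigma$, put
\[
T_i(x)=\max(1,|e_i(x-b)|),\qquad w(x)=\sum_iT_i(x)^{-1}e_i,\qquad q(x)=w(x)(x-b).
\]
Let $\Phi(x)$ be the orthogonal projector with kernel $w(x)\Lie H(x)$. Then $|q(x)|^2\le g+1$ and $\rk\Phi(x)>d$.

\begin{lemma}\label{lem:cover}
There is an internal subset $\Sigma'\subset\Sigma$, Zariski dense in $X$, such that for every frame and all $x,x'\in\Sigma'$ both
\[
\Phi(x)-\Phi(x')\qquad\text{and}\qquad\Phi(x)q(x)-\Phi(x')q(x')
\]
have norm $o(1)$.
\end{lemma}
\begin{proof}
Enumerate the frames, and represent the point $b$ of each by a sequence $b_n\in A(\Qb)$. This defines $w$, $q$ and $\Phi$ on each $\Sigma_n$. For $x\in\Sigma_n$ put
\[
v(x)=\Phi(x)w(x)(\gamma(x)-b_n).
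\]
The operator $\Phi(x)w(x)$ kills $H(x)$ and has norm at most one, so $|v(x)-\Phi(x)q(x)|\le n^{-1/2}$. The vector $v(x)$ lies in the $E\otimes\R$-module generated by $\Gamma_n$ and $b_n$. Hence the pairs $(\Phi(x),v(x))$ lie in a ball of radius independent of $n$ in a Euclidean space of dimension at most $\rho(r_n+2)$.

A ball of radius $R$ in $\R^N$ is covered by $(1+2R/\epsilon)^N$ balls of radius $\epsilon$. So for each $k$ there is an $a_k$, independent of $n$, such that $\Sigma_n$ splits into at most $a_k^{1+r_n}$ classes, on each of which $\Phi$ and $v$ vary by at most $1/k$ for each of the first $k$ frames. Choose $k_n\to\infty$ with $a_{k_n}\le n$ for large $n$, and take $k=k_n$. At least one class $\Sigma'_n$ lies in no hypersurface section of degree at most $n$. The ultraproduct $\Sigma'$ of the $\Sigma'_n$ has the required properties.
\end{proof}

The groups $\Gamma_n$ play no further role.

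\begin{lemma}\label{lem:ramsey}
There are $x_1,x_2,\ldots\in\Sigma'$ such that, for every $k$, the tuple $(x_1,\dots,x_k)$ is a generic point of $X^k$ over $F$, and the following holds. For all $b\in A(F)$, $u_j,u'_j\in E\otimes\Q$ and $\lambda\in\Q_{>0}$, the truth of
\begin{equation}\label{eq:ramsey}
\max\Big(1,\Big|\sum_{j=1}^ku_j(x_{l_j}-b)\Big|\Big)\le\lambda\max\Big(1,\Big|\sum_{j=1}^ku'_j(x_{l_j}-b)\Big|\Big)
\end{equation}
is independent of the choice of $l_1<\dots<l_k$.
\end{lemma}
\begin{proof}
By density and saturation, $\Sigma'$ contains a generic point of $X$ over any countable extension of $F$ in $\Omega$. It therefore contains a sequence with the first property, and this property passes to subsequences. By Ramsey's theorem, some subsequence has the second property for any given finite set of inequalities \eqref{eq:ramsey}. Both properties consist of countably many internal conditions, so saturation applies.
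\end{proof}

We fix such a sequence. It is Zariski dense in $X$: a proper closed subset is defined over an extension of $F$ of some finite transcendence degree $\tau$, and then contains at most $\tau$ of the $x_j$.

\subsection{The choice of origin}
Lemma \ref{lem:cover} says little about a frame whose origin is far from all the points. We now find a better origin.

\begin{lemma}\label{lem:centre}
Let $Y$ be a subvariety of an abelian variety $G$, defined over $F$ and with finite stabiliser. There is a point $a\in G(F)$ with the following property: if $y\in G(\Omega)$ and $Y-y$ is defined over an algebraically closed field $k\subset\Omega$, then $y-a\in G(k)$.
\end{lemma}
\begin{proof}
The translates of $Y$ form a closed $G$-orbit $O$ in a Chow variety of $G$. Let $F_0$ be the algebraic closure of the smallest field of definition of $O$. Then $F_0$ lies in every algebraically closed field over which $O$ has a point. In particular $F_0\subset F$, so a point of $O(F_0)$ has the form $Y-a$ with $a\in G(F)$. Given $y$ and $k$, both $Y-a$ and $Y-y$ are defined over $k$. The translations carrying one to the other form a finite set defined over $k$, and hence lie in $G(k)$.
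\end{proof}

For an abelian subvariety $C$, let $C^+$ be the identity component of the stabiliser of $X+C$. Then $C\subset C^+$, the map $C\mapsto C^+$ preserves inclusions, and the image of $X$ in $A/C^+$ has finite stabiliser. As $T$ runs over the infinite elements of ${}^*\R$, the subvarieties $C(x_1-x_2,T)^+$ form a finite chain
\[
S_1\supset S_2\supset\dots\supset S_\nu .
\]
Let $P_k$ be the orthogonal projector with kernel $\Lie S_k$, and put $P_0=0$. The differences $P_k-P_{k-1}$ are mutually orthogonal projectors in $E\otimes\Q$. Apply Lemma \ref{lem:centre} to the image of $X$ in $A/S_k$, and lift the resulting point to $a_k\in A(F)$. Since $A(F)$ is divisible, we may choose $b\in A(F)$ with
\begin{equation}\label{eq:b}
b=\sum_{k=1}^\nu(P_k-P_{k-1})a_k\quad\text{in }A(F)\otimes\Q .
\end{equation}

Let $B_0,\dots,B_s$ be given by Lemma \ref{lem:scales} for $x_1-b$. From now on we use this frame. By \eqref{eq:C} and Lemma \ref{lem:ramsey}, the conclusions of Lemma \ref{lem:scales} hold with the same $B_i$ for every $x_j-b$. Choose $N\ge1$ with all $Ne_i\in E$, and put
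\[
z_{ij}=Ne_i(x_j-b)\in B_i(\Omega).
\]
For $i\ge1$ we then have
\begin{equation}\label{eq:full}
C(z_{ij},T_i(x_j))=B_i .
\end{equation}

Call $i$ \emph{stable} if $T_i(x_1)\asymp T_i(x_2)$. In that case all the $T_i(x_j)$ are comparable, by Lemma \ref{lem:ramsey}. The index $0$ is stable. There are no other coincidences among the scales. Indeed, suppose $T_i(x_j)\asymp T_{i'}(x_l)$ with $j<l$. Then $T_i(x_1)\asymp T_{i'}(x_3)\asymp T_i(x_2)$, so $i$ is stable, and $T_{i'}(x_2)\asymp T_i(x_1)\asymp T_i(x_2)$, so $i'=i$.

\begin{lemma}\label{lem:free}
Let $i\ge1$ be stable, and put $T=T_i(x_1)$ and $z=(z_{i1},\dots,z_{im})$. The image of $z$ is a generic point of $B_i^m/C(z,T)$ over $F(z_{i'j}:i'<i,\ j\le m)$.
\end{lemma}
\begin{proof}
Put $C=C(x_1-x_2,T)$ and $B=B_i+\dots+B_s$. By stability and Lemma \ref{lem:ramsey},
\[
C(x_j-x_l,T)=C\quad(j\ne l),\qquad C(x_j-b,T)=B .
\]
In particular $C\subset B$.

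We first show that $B\subset C^+$. Write $C^+=S_k$, and let $k'\le k$. Since $S_{k'}\supset C$, the images of the points $x_l-x_1$ in $A/S_{k'}$ are defined over $\Omega_T$. They are Zariski dense in the image of $X-x_1$, which is therefore defined over $\Omega_T$. Lemma \ref{lem:centre} gives $|P_{k'}(x_1-a_{k'})|=o(T)$. By \eqref{eq:b},
\[
P_k(x_1-b)=\sum_{k'\le k}(P_{k'}-P_{k'-1})P_{k'}(x_1-a_{k'}),
\]
and this has norm $o(T)$. By \eqref{eq:C}, $P_k$ kills $B$, as claimed.

Let $C_i=Ne_i(C)$. The homomorphism
\[
(Ne_0,\dots,Ne_i):A\to B_0\times\dots\times B_{i-1}\times B_i/C_i
\]
kills $C$ and maps $B_i$ onto the last factor. Since $B_i$ stabilises $X+C$, the image of $X-b$ is the product of a subvariety of $B_0\times\dots\times B_{i-1}$ with the whole of $B_i/C_i$. The $x_j$ are independent generic points of $X$, so the image of $z$ is a generic point of $(B_i/C_i)^m$ over the field in the statement.

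It remains to show that $C_i^m\subset C(z,T)$. Each row of the orthogonal projector on $B_i^m$ with kernel $C(z,T)$ gives elements $u_j=u_je_i$ of $E\otimes\Q$ with $|\sum_ju_j(x_j-b)|=o(T)$. By Lemma \ref{lem:ramsey}, the same estimate holds for the tuple $(x_2,x_4,\dots,x_{2m})$, and for the tuple obtained from it by changing $x_{2j}$ to $x_{2j+1}$. Subtracting gives $|u_j(x_{2j}-x_{2j+1})|=o(T)$. Hence $u_j$ kills $C$, and so it kills $C_i$. Thus the projector kills $C_i^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} part (1)}
Choose $m>d+1+\trdeg F$. Collect the points $z_{ij}$ with $j\le m$ into blocks $z_0,\dots,z_t$, according to the order of magnitude of $T_i(x_j)$ and in increasing order. Let $U_\ell$ be one of the scales in block $\ell$, except that $U_0=1$. A block is either the tuple $(z_{i1},\dots,z_{im})$ for a stable $i$, or a single point $z_{ij}$ with $i$ not stable.

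The hypotheses of Proposition \ref{prop:rank} hold. The block $z_0$ is a generic point over $F$ of $(Ne_0(X-b))^m$, which has direction $B_0^m$, so $z_0$ lies in no proper torsion coset. For the other stable blocks we have Lemma \ref{lem:free}. For the remaining blocks the relevant quotient is zero, by \eqref{eq:full}.

Orthogonal projectors form a compact subset of $E\otimes\R$, on which the rank is locally constant. So there is one, $\Phi$, of rank at least $d+1$ and within $o(1)$ of $\Phi(x_1)$. By Lemma \ref{lem:cover},
\[
|\Phi q(x_j)-\Phi q(x_1)|=o(1)\qquad(2\le j\le m).
\]
Each ratio $U_\ell/T_i(x_j)$ within a block is within $o(1)$ of a positive real number. Hence, up to $o(1)$, the vector $(q(x_1),\dots,q(x_m))$ is the image of $(z_\ell/U_\ell)_\ell$ under an invertible real homomorphism. Composing this with $(q_j)_j\mapsto(\Phi q_j-\Phi q_1)_{j\ge2}$ gives a real homomorphism $\Psi$ of rank $(m-1)\rk\Phi$ to which Proposition \ref{prop:rank} applies. All the $z_{ij}$ are defined over $F(x_1,\dots,x_m)$, so
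\[
(m-1)(d+1)\le\rk\Psi\le md+\trdeg F .
\]
This contradicts the choice of $m$, and proves part (1) over $\Qb$.

Now suppose that the first assertion of part (1) fails over $\C$, with the same $c$. The $c^{1+r}$-tuples of hypersurface sections of degree $c$ are parametrised by a product of projective spaces, in which covering a given point is a closed condition. So some finite set of points $x_j\in X\cap(\gamma_j+H_j)$ cannot be covered. The $H_j$ are defined over $\Qb$, and finitely many integral linear relations force the $\gamma_j$ to have rank at most $r$. The condition that $X$ has direction $A$ says that the $g$-fold sum of $X-X$ is $A$. Thus the existence of such $X$, $x_j$ and $\gamma_j$ is a first order statement about $\C$ with parameters in $\Qb$. It therefore holds over $\Qb$, a contradiction. \qed

\section{Proof of part (2): the Ax step}
In this section \emph{bounded} means bounded in terms of $A$ and $D$. Subvarieties of bounded degree lie in finitely many algebraic families. Hence their images and preimages under a fixed homomorphism, and the loci where the fibre dimension jumps, have boundedly many components of bounded degree. The direction of such a subvariety $Y$ is the $g$-fold sum of $Y-Y$. It has bounded degree, and so belongs to a finite set.

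We recall a uniform consequence of Ax's theorem.

\begin{theorem}[Kirby, {\cite[Theorem 4.6]{Kir}}]\label{thm:kirby}
Let $B$ be a polarised complex abelian variety and $D'\ge1$. There is a finite set of proper abelian subvarieties of $B$ with the following property. If $Y\subset B$ has degree at most $D'$, $S$ is a coset, and $Z$ is a component of $Y\cap S$ with $\dim Z>\dim Y+\dim S-\dim B$, then $Z$ lies in a translate of a member of this set.
\end{theorem}

Let $Z$ be $\Lambda$-optimal in $X$. Choose $z\in Z$, and a coset $\lambda+H\supset Z$ with $\lambda\in\Lambda$ and $\dim H$ minimal.

\begin{lemma}\label{lem:atyp}
Suppose $Z\subsetneq Y\subset X$. Let $B$ be the direction of $Y$, and $H'$ the identity component of $H\cap B$. Then $Z$ is a component of $Y\cap(z+H')$, and
\[
\dim B-\dim H'>\dim Y-\dim Z .
\]
\end{lemma}
\begin{proof}
We have $Z\subset z+H'$, and a larger subvariety of $Y\cap(\lambda+H)$ would have smaller defect than $Z$. Since $Y\subset\lambda+H+B$, optimality gives $\dim(H+B)-\dim Y>\dim H-\dim Z$.
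\end{proof}

\begin{lemma}\label{lem:degree}
The degree of $Z$ is bounded.
\end{lemma}
\begin{proof}
Suppose $Z\subsetneq Y\subset X$ with $\deg Y$ bounded. By Lemma \ref{lem:atyp} and Theorem \ref{thm:kirby}, applied to $Y-z\subset B$, we have $Z\subset z+J$, where $J\subsetneq B$ belongs to a finite set. A component of $Y\cap(z+J)$ containing $Z$ has bounded degree and smaller dimension than $Y$. Starting from $X$, we reach $Z$ in at most $g$ steps.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $Y\subset X$ have bounded degree. The $\Lambda$-optimal subvarieties of $X$ properly contained in $Y$ lie in at most $c_1^{1+r}$ proper subvarieties of $Y$ of bounded degree, where $c_1$ is bounded.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:degree} it is enough to treat those $Z$ with a given direction $C$. In the notation of Lemma \ref{lem:atyp} we have $C\subset H'\subset B$. Fix $a\in Y$, let $\pi:Y\to B/C$ send $y$ to the class of $y-a$, and put $Y'=\pi(Y)$. Then $Y'$ has bounded degree and direction $B/C$, and $\pi(Z)$ is a point.

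If $\dim Z>\dim Y-\dim Y'$, then $Z$ lies in the locus where the fibre dimension of $\pi$ jumps. This is a proper closed subset of bounded degree. Otherwise Lemma \ref{lem:atyp} shows that $H'/C$ has codimension greater than $\dim Y'$ in $B/C$.

Let $\Gamma'$ be the divisible hull of the group generated by the images of $\Lambda\cup\{a\}$ under all homomorphisms $A\to B/C$. It has rank at most $\rho(r+1)$, and does not depend on $Z$. By Poincar\'e reducibility there is a homomorphism $u:A\to B$ which restricts to multiplication by some $N\ge1$ on $B$ and maps $H$ into $H'$. Then $N(z-a)=u(z-a)\in u(\lambda-a)+H'$, so
\[
\pi(Z)\in Y'\cap(\Gamma'+(B/C)^{[\dim Y'+1]}).
\]
Apply part (1) to $Y'\subset B/C$, and take the components of the preimages under $\pi$ of the resulting hypersurface sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part (2)]
The degree bound is Lemma \ref{lem:degree}. An optimal subvariety contained in $Y$ is either $Y$ itself or lies in one of the subvarieties given by Proposition \ref{prop:descent}. By induction on $\dim Y$, a subvariety $Y\subset X$ of bounded degree contains at most $c^{1+r}$ of them, with $c$ bounded. Take $Y=X$.
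\end{proof}

\section{Proof of part (3): the Galois step}
\begin{lemma}\label{lem:subset}
If $Z$ is $\Lambda$-optimal, $\Lambda'\subset\Lambda$ and $\delta_{\Lambda'}(Z)=\delta_\Lambda(Z)$, then $Z$ is $\Lambda'$-optimal.
\end{lemma}
\begin{proof}
If $Z\subsetneq Y\subset X$ then $\delta_{\Lambda'}(Y)\ge\delta_\Lambda(Y)>\delta_\Lambda(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part (3)]
Let $Z$ be $\Lambda$-optimal, with $Z\subset\lambda+H$ and $\dim H$ minimal. It is a component of $X\cap(\lambda+H)$, so it is defined over $\overline K$. The abelian subvariety $H$ is the image of an endomorphism, and so is defined over $K$. Let $\sigma\in\mathrm{Aut}(\C/K)$. Then $\sigma Z$ is $\Lambda$-optimal with the same defect as $Z$, and it lies in $\sigma\lambda+H$. Since a multiple of $\lambda$ lies in $A(K)$, the point $\sigma\lambda-\lambda$ is torsion. By Lemma \ref{lem:subset}, all the $\sigma Z$ are optimal for the set $\lambda+A_{\mathrm{tors}}$, which has rank at most one. By part (2) there are at most $c^2$ of them. Replacing $c$ by $c^2$ completes the proof.
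\end{proof}

\section{Mordell--Lang in every quotient, and sets of small doubling}
\begin{proof}[Proof of Corollary \ref{cor:ML}]
Let $A$ be the Albanese variety of $V$, and $X$ the image of $V$ in $A$. Then $f(V)=\phi(X)+b$ for a homomorphism $\phi:A\to G$ and a point $b\in G$. We show, by induction on $\dim Y$, that for every $Y\subset A$ of bounded degree and all $\phi$, $b$ and $\Gamma$, the set $(\phi(Y)+b)\cap\Gamma$ is covered by $c^{1+r}$ cosets contained in $\phi(Y)+b$, with $c$ bounded.

There are finitely many possible directions for $Y$. After translating $Y$, changing $b$ and shrinking $A$, we may assume that $Y$ has direction $A$. If $\phi(Y)=\phi(A)$, one coset suffices. Otherwise let $H$ be the identity component of $\ker\phi$, and put
\[
\Lambda=\{x\in H^\perp:\phi(x)\in\Gamma+\Z b\}.
\]
This group has rank at most $r+1$. If $y\in Y$ and $\phi(y)+b\in\Gamma$, then $y\in\Lambda+H$. A component $Z$ of $Y\cap(y+H)$ through $y$ has dimension at least $\dim Y-\dim\phi(Y)$, so
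\[
\delta_\Lambda(Z)\le\dim H+\dim\phi(Y)-\dim Y<\dim A-\dim Y=\delta_\Lambda(Y).
\]
Hence $y$ lies in a $\Lambda$-optimal subvariety of $Y$ other than $Y$. Part (2) of Theorem \ref{thm:main} bounds their number and their degrees, and the inductive hypothesis applies to each of them.
\end{proof}

For Corollary \ref{cor:PFR} we combine a bound exponential in the rank with the following theorem, as Harrison, Mudgal and Schmidt do for Mordell--Lang in \cite{HMS}.

\begin{theorem}[Gowers--Green--Manners--Tao, {\cite[Theorem 1.3]{GGMT}}]\label{thm:PFR}
There is an absolute constant $\kappa$ such that every finite $S\subset\Z^n$ with $\#(S+S)\le M\cdot\#S$ has a subset of size at least $M^{-\kappa}\#S$ whose affine span has dimension at most $\kappa\log M$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:PFR}]
Let $S$ be the image of $\Lambda$ in $A(\C)\otimes\Q$. Some fibre of $\Lambda\to S$ has at least $\#\Lambda/\#S$ elements. Together with Pl\"unnecke's inequality, this gives
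\[
\#(S+S)\cdot\#\Lambda/\#S\le\#(\Lambda+\Lambda+\Lambda)\le M^3\#\Lambda .
\]
By Theorem \ref{thm:PFR}, there is a subset $S'\subset S$ of size at least $M^{-3\kappa}\#S$ lying in a translate of a subspace $U$ of dimension at most $3\kappa\log M$. The number of translates of $U$ meeting $S$ is at most $\#(S+S')/\#S'\le M^{3+3\kappa}$. So $\Lambda$ is a union of at most $M^{3+3\kappa}$ sets of rank at most $1+3\kappa\log M$. By Lemma \ref{lem:subset}, each $\Lambda$-optimal subvariety is optimal for one of these sets. By part (2) of Theorem \ref{thm:main}, their number is at most $M^{3+3\kappa}c^{2+3\kappa\log M}$, which has the required form.
\end{proof}

\begin{thebibliography}{GGMT25}
\bibitem[arX26]{semi} \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379, 2026.
\bibitem[BCGT26]{BCGT} F. Barroero, L. Capuano, T. Ge and F. Tropeano, \emph{Degeneracy loci and unlikely intersections in abelian schemes}, arXiv:2610.06518, 2026.
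\bibitem[DGH21]{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. 194 (2021).
\bibitem[DP25]{DP} N. Dogra and S. Pandit, \emph{A Buium--Coleman bound for the Mordell--Lang conjecture}, arXiv preprint, 2025.
\bibitem[DP26]{DP26} N. Dogra and S. Pandit, \emph{A Buium--Coleman bound for the Zilber--Pink conjecture for curves inside abelian varieties}, arXiv:2608.24474, 2026.
\bibitem[DS26]{DS} N. Dogra and A. Saha, \emph{Arithmetic jet spaces and the unramified Zilber--Pink conjecture for subvarieties of abelian varieties}, arXiv:2610.17325, 2026.
\bibitem[GGK26]{GGK} Z. Gao, T. Ge and L. K\"uhne, \emph{The uniform Mordell--Lang conjecture}, Publ. Math. IH\'ES (2026), 189--235.
\bibitem[GGMT25]{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025).
\bibitem[HMS26]{HMS} J. Harrison, A. Mudgal and H. Schmidt, \emph{Uniform sum-product phenomenon for algebraic groups and Bremner's conjecture}, arXiv:2603.06483, 2026.
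\bibitem[HP16]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[Kir09]{Kir} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009).
\bibitem[K\"uh21]{Kuh} L. K\"uhne, \emph{Equidistribution in families of abelian varieties and uniformity}, arXiv:2101.10272, 2021.
\bibitem[Ope26]{OAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint dated 24 September 2026, \texttt{github.com/openai/math}.
\bibitem[Pin05]{Pink} R. Pink, \emph{A common generalization of the conjectures of Andr\'e--Oort, Manin--Mumford, and Mordell--Lang}, preprint, 2005.
\bibitem[R\'em00]{Rem00} G. R\'emond, \emph{D\'ecompte dans une conjecture de Lang}, Invent. Math. 142 (2000).
\bibitem[R\'em09]{Rem09} G. R\'emond, \emph{Intersection de sous-groupes et de sous-vari\'et\'es III}, Comment. Math. Helv. 84 (2009).
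\bibitem[Sto19]{Sto} M. Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Yua26]{Yuan} X. Yuan, \emph{Quantitativity in the Mordell conjecture}, arXiv:2606.27129, 2026.
\bibitem[Zil02]{Zil} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002).
\end{thebibliography}
\end{document}
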